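\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\bsq}{\vrule height .9ex width .8ex depth -.1ex}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\id}{{\rm id}}
\newcommand{\pout}{\psi_{\rm out}}
\newcommand{\pin}{\psi_{\rm in}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\large\bf Density of Periodic Maps in a Family of\\
Piecewise-Linear Area-Preserving Plane Maps}\\ \bigskip
(December 2026)\\ \bigskip
{\bf ABSTRACT}
\end{center}

The recurrence $x_{n+1}+x_{n-1}=\mu|x_n|+\nu x_n$ defines a two-parameter
family of piecewise-linear area-preserving maps of the plane. This paper shows
that the set of parameters having a nonzero bounded orbit is the closure of the
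set of parameters for which the map is periodic. Every neighborhood of one of
its points contains periodic maps of all large periods. This proves conjectures
of Beardon, Bullett and Rippon and of Lagarias and Rains. The proof rests on a
rigidity theorem, which recovers the parameters from the sign patterns of
solutions. The paper also shows that the known hyperbolas are the only
continuous families of periodic maps, and that the spectrum of the recurrence
is a Cantor set for every $\mu\neq0$. For transcendental $\mu$ it determines
exactly which gaps are open.

\section{Introduction}

We consider the area-preserving homeomorphisms of $\RR^2$ defined, for real
$a$ and $b$, by
\begin{equation}\label{eq11}
T_{ab}(x,y)=\begin{cases}(ax-y,\,x)&\mbox{if } x\ge0,\\
(bx-y,\,x)&\mbox{if } x<0.\end{cases}
\end{equation}
Put $\mu=\frac12(a-b)$ and $\nu=\frac12(a+b)$. The orbits are the sequences
$(x_{n+1},x_n)$ that come from solutions of
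\begin{equation}\label{eq12}
x_{n+1}+x_{n-1}=\mu|x_n|+\nu x_n .
\end{equation}
Lagarias and Rains \cite{LR1,LR2,LR3} viewed (\ref{eq12}) as a nonlinear
Schr\"odinger equation with coupling $\mu$ and energy $E=2-\nu$. They studied
the parameter sets
$$\Omega_P\cup\Omega_Q\subseteq\Omega_B\subseteq\Omega_{SB}.$$
On $\Omega_P$ the map is periodic, meaning that some iterate is the identity.
On $\Omega_Q$ it has irrational rotation number and invariant circles made of
finitely many conic arcs. On $\Omega_B$ all orbits are bounded, and on
$\Omega_{SB}$ at least one nonzero orbit is bounded. The closed set
$\Omega_{SB}$ is the Hofstadter butterfly of this model, and its slices
$$Spec_\infty[\mu]=\{2-\nu:\ (\mu,\nu)\in\Omega_{SB}\}$$
are the spectra. Their work left three problems about the place of the periodic
maps in this set.

(1) Conjecture A of \cite{LR2} asserts that $\Omega_P\cup\Omega_Q$ is dense in
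$\Omega_{SB}$. As reported there, Beardon, Bullett and Rippon \cite{BBR} had
conjectured that $\Omega_P$ is dense in $\Omega_B$.

(2) For each $n\ge2$ the map is periodic along the curve
\begin{equation}\label{eq13}
ab=4\cos^2\frac{\pi}{2n},\qquad a,b<0,
\end{equation}
with rotation number $\frac{2n-1}{4n}$. It is asked in \cite[\S3]{LR1} whether
there is any other continuous family of periodic maps.

(3) The main theorem of \cite{LR3} is that $Spec_\infty[\mu]$ is a Cantor set
for transcendental $\mu$. That paper leaves open whether $\mu=0$ is the only
exception.

This paper settles all three. We state the results in \S2 and prove them in
\S3--\S7.

The earlier work is as follows. Herman \cite[Chap.~VIII]{He} obtained invariant
circles when the rotation number has bounded partial quotients. The dynamics
for rational rotation number was described in \cite{BBR} and \cite{LR1}.
Roberts, Saito and Vivaldi \cite{RSV} developed the theory of the
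\emph{critical curves}, on which one half of the $y$-axis is eventually mapped
to the other. They showed how intersections of these curves give periodic
orbits, and proposed using the frequency of positive terms as a parameter
alongside the rotation number. That frequency is the main invariant used here.
Periodic parameters are points where a resonance region has zero width. For
general piecewise-linear maps such points were studied by Simpson and Meiss
\cite{SM}, and Simpson \cite{Si} described further ones near a given generic
one.

The difficulty in (1) is that periodicity imposes two conditions on two
parameters. One must exclude the possibility that, in some region, the sign
patterns of solutions depend on the rotation number alone. We do this by
renormalizing at the edge of a resonance region. The transition map that
appears there is classical; see Mather \cite{Ma} and Newhouse, Palis and Takens
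\cite{NPT}. Parabolic renormalization of circle maps was used by Yampolsky
\cite{Ya}, and families of M\"obius maps closed under renormalization were used
for circle maps with a break by Khanin and Teplinsky \cite{KT}. In our case the
transition maps form a two-parameter family whose renormalization can be
computed exactly, and we use the formulas to show that sign patterns determine
both parameters.

\paragraph{Notation.} Vectors are columns. We write $T$ for $T_{ab}$, and
$A_a,A_b\in SL(2,\RR)$ for its two linear pieces. Superscripts on maps denote
iterates, $\{x\}$ is the fractional part, and fractions $p/q$ are in lowest
terms. Theorem numbers in \cite{LR1,LR2,LR3} refer to the arXiv versions.

\section{Summary of Results}

The map $T$ acts on rays from the origin by a circle map $S$, whose rotation
number $r(\mu,\nu)$ lies in $[0,\frac12]$. For $0<\alpha<\frac12$ the set
$$I_\mu(\alpha)=\{\nu:\ r(\mu,\nu)=\alpha\}
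=[\nu^-(\mu,\alpha),\,\nu^+(\mu,\alpha)]$$
is called a \emph{rotation interval}. It is \emph{degenerate} if it is a point.
This is always so for irrational $\alpha$. For rational $\alpha$ it is so
exactly when the interval contains a periodic map. The gaps of the spectrum
correspond to the nondegenerate rotation intervals.

In \S4 we solve problems (3) and (2).

\begin{theorem}\label{thA}
Let $\mu\ne0$. If $p/q$ and $p'/q'$ lie in $(0,\frac12)$ and $|pq'-p'q|=1$,
then at most one of $I_\mu(p/q)$ and $I_\mu(p'/q')$ is degenerate.
Consequently $Spec_\infty[\mu]$ is a Cantor set for every $\mu\ne0$.
\end{theorem}

\begin{theorem}\label{thB}
Let $0<p/q<\frac12$.

(i) If $p/q=\frac{2n-1}{4n}$ with $n\ge2$, then the periodic maps with rotation
number $p/q$ are those on the curve (\ref{eq13}).

(ii) Otherwise only finitely many periodic maps have rotation number $p/q$,
and their parameters are algebraic numbers.

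In particular, for transcendental $\mu$ the interval $I_\mu(p/q)$ is degenerate
if and only if $p/q=\frac{2n-1}{4n}$ for some $n\ge2$.
\end{theorem}

For prime $q$, part (ii) is \cite[Theorem 4.2]{LR3}.

For irrational $\alpha\in(0,\frac12)$, let $\beta(\mu,\alpha)$ be the frequency
of positive terms in a nonzero solution of (\ref{eq12}) with
$r(\mu,\nu)=\alpha$. This is the mass of the right half-plane for the invariant
probability measure of $S$. In \S5 and \S6 we show that an arbitrarily small
part of the function $\beta(\mu,\cdot)$ determines the coupling.

\begin{theorem}\label{thC}
Let $\mu$ be transcendental and $\tilde\mu$ real. If
$\beta(\mu,\alpha)=\beta(\tilde\mu,\alpha)$ for all irrational $\alpha$ in some
nonempty open interval, then $\tilde\mu=\mu$.
\end{theorem}

In \S7 we deduce the main result.

\begin{theorem}\label{thD}
Let $W\subset\RR^2$ be an open set that meets $\Omega_{SB}$.

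(i) $W$ meets $\Omega_Q$.

(ii) There are a nonempty open interval $I\subset(0,\frac12)$ and a constant
$c>0$ such that, for every $p/q\in I$, the set $W$ contains at least $cq$
periodic maps with rotation number $p/q$.

In particular $\overline{\Omega_P}=\overline{\Omega_Q}=\Omega_{SB}$.
\end{theorem}

This contains both conjectures in (1). The reduced fractions with denominator
$q$ become equidistributed as $q\to\infty$. So for every large $q$, the set $W$
contains at least $c'q\varphi(q)$ maps of exact period $q$, where $c'>0$ and
$\varphi$ is Euler's function. Thus every spectrum with $\mu\neq0$ is a Cantor
set, but as $\mu$ varies its gaps close at a dense set of points of the
butterfly.

\section{The Circle Map and Its Periodic Orbits}

Let $\theta\in\RR$ label the ray at angle $2\pi\theta$. The rays through
$(0,-1)$ and $(0,1)$ are $c_1=-\frac14$ and $c_2=\frac14$, and the points of
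$\{c_1,c_2\}+\ZZ$ are called \emph{break points}. Let $f$ be the lift of $S$
with $f(c)=c+\frac14$ at every break point $c$. A \emph{connection} is a
relation $f^m(c_1)=c_2+i$ with $m,i\in\ZZ$. We use the following known results.

\medskip
(C1) The map $f$ is a $C^1$ diffeomorphism. If $r$ is irrational then $S$ is
topologically conjugate to a rotation \cite[Theorems 3.1, 5.1]{LR1}. If in
addition there is a connection, then the parameter lies in $\Omega_Q$
\cite[Theorem 2.2]{LR2}.

(C2) The function $r$ is continuous, is nonincreasing in $a$ and in $b$, and
takes all values in $[0,\frac12]$ for each fixed $\mu$. For $n\ge2$,
$f^n(\theta)$ is strictly decreasing in $\nu$. Given $\mu$, $\theta$ and
$p/q\in(0,\frac12)$, exactly one $\nu$ has $f^q(\theta)=\theta+p$
\cite[Theorems 2.2, 3.2, Lemma 4.1 and its proof]{LR1}.

(C3) If a power of $S$ fixes one of the two break rays, then it fixes both. The
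map $T$ is periodic if $(0,1)$ or $(0,-1)$ is a periodic point of $T$. It is
also periodic if each break ray is sent to the other by a positive power of $S$
\cite[Theorems 2.3, 3.4]{LR1}.

(C4) Rotation intervals are degenerate in the cases stated in \S2. On a
nondegenerate interval $S$ has at most two periodic orbits. At an endpoint it
has exactly one, and the orbits of $T$ over it are periodic. The closed set
$\Omega_{SB}$ consists of the endpoints of all rotation intervals, including
the finite ends of the half-lines where $r=0$ and $r=\frac12$
\cite[Theorem 2.4]{LR1}, \cite[Theorems 2.1, 3.2]{LR3}.

\medskip
By (C2), $r(\mu',\nu+|\mu-\mu'|)\le r(\mu,\nu)$. Hence the functions
$\nu^\pm(\cdot,\alpha)$ are Lipschitz.

The position of $f^m(\theta)$ relative to $\theta+i$, or to a break point, is
decided by the signs of finitely many integer polynomials in $\mu$, $\nu$ and a
vector on the ray $\theta$. By the Tarski--Seidenberg theorem \cite{BCR}, sets
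defined by such comparisons and quantifiers are semialgebraic over $\QQ$. This
includes the graphs of $\nu^\pm(\cdot,p/q)$. A subset of $\RR$ of this kind is
a finite union of points and intervals, and its boundary points are algebraic.

An \emph{invariant measure} of a lift of a circle homeomorphism will mean a
periodic invariant measure on $\RR$ with mass $1$ per period. It is unique if
there is exactly one periodic orbit. It is unique and without atoms if the
rotation number is irrational. In a family $g+\phi$, $\phi\in\RR$, each
irrational rotation number occurs exactly once. For these facts see
\cite[Chap.~11]{KH}. Weak limits of invariant measures are invariant, which
gives the following.

\medskip
(C5) Let $g_n\to g$ uniformly, where $g$ has a unique invariant measure
$\sigma$. Let $x_n\to x$ and $y_n\to y$, where $x,y$ are not atoms of $\sigma$.
For any invariant measures of the $g_n$, the signed masses between $x_n$ and
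$y_n$ converge to the signed $\sigma$-mass between $x$ and $y$.

\medskip
Given $p/q$, choose integers with $pq'-p'q=1$ and put
\begin{equation}\label{eq31}
F=f^q-p,\qquad G=f^{q'}-p'.
\end{equation}
These commuting maps generate the group of all maps $f^m-i$. If $r=p/q$ and
$\cdots<y_0<y_1<\cdots$ is the full lift of a periodic orbit, then
\begin{equation}\label{eq32}
f^m(y_j)-i=y_{j+mp-iq},\qquad G(y_j)=y_{j+1}.
\end{equation}
The \emph{count} of a periodic orbit that avoids the break points is the number
of $y_j$ in $(c_1,c_2)$.

\begin{lemma}\label{le31}
Suppose that $\mu\ne0$ and that $T$ is periodic with $r=p/q$. Then
$G^k(c_1)=c_2$ for a unique integer $k$, and $0<k<q$. The connection
$f^m(c_1)=c_2+i$ holds if and only if $mp-iq=k$. Every orbit that avoids the
break points has count $k$.
\end{lemma}

\paragraph{Proof.} Since $S$ has finite order, $F=\id$. So $T^q$ multiplies
each vector by a positive scalar, and the scalar is $1$ because $T$ has finite
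order. Suppose there is no connection. Then $T^j(0,-1)$ is off the $y$-axis for
$0<j<q$. On the two sides of the ray $c_1$, the map $T^q$ is therefore given by
$MA_a$ and $MA_b$ with the same matrix $M$. Both products are the identity, so
$a=b$, a contradiction. Thus $c_2$ lies on the orbit of $c_1$, and the other
assertions follow from (\ref{eq32}).~~~$\bsq$

\begin{lemma}\label{le32}
Suppose that $I_\mu(p/q)$ is nondegenerate. Then $F\ge\id$ at $\nu^-$ and
$F\le\id$ at $\nu^+$. The periodic orbits at these endpoints avoid the break
points. Their counts $k^-$ and $k^+$ are locally constant in $\mu$, and
$|k^+-k^-|=1$.
\end{lemma}

\paragraph{Proof.} The inequalities are limits of those holding outside the
interval. If the periodic orbit at an endpoint contained a break point, $T$
would be periodic by (C4) and (C3). Nondegeneracy is an open condition on
$\mu$. The periodic orbit at an endpoint is unique, so it varies continuously
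with $\mu$, and its count is locally constant.

Now fix $\mu$, and let $N(\theta)$ be the unique $\nu$ with
$F(\theta)=\theta$. The function $N$ is bounded and has a closed graph, so it
is continuous. Let $\hat f(\theta)$ be the value of $f(\theta)$ at the
parameter $N(\theta)$. Then $N\circ\hat f=N$ and $\hat f^q=\id+p$. So $\hat f$
lifts a circle homeomorphism of finite order. Its orbits are the periodic
orbits of $S$ for the various $\nu\in I_\mu(p/q)$, and its orbit space is a
circle.

By (C3), $N(c_1)$ and $N(c_2)$ have a common value $\nu_0$, and $c_1,c_2$ lie
on different orbits. We have $\nu^-<\nu_0<\nu^+$, and by (C4), $N=\nu_0$ only
on these two orbits. They cut the orbit space into two arcs. On each arc the
count and the sign of $N-\nu_0$ are constant, so $\nu^-$ and $\nu^+$ are
attained on different arcs. In passing between the arcs through the orbit of
$c_1$, exactly one point enters or leaves $(c_1,c_2)$.~~~$\bsq$

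\section{Degenerate Rotation Intervals}

\paragraph{Proof of Theorem \ref{thA}.} Suppose that both intervals are
degenerate, and let $k$ and $k'$ be the integers given by Lemma \ref{le31}.
Since $|pq'-p'q|=1$, there are integers $m,i$ with
$$mp-iq=k,\qquad mp'-iq'=k'.$$
The connection $f^m(c_1)=c_2+i$ then holds for two different values of $\nu$.
For $|m|\ge2$ this contradicts the strict monotonicity in (C2). For $|m|\le1$
there is no such connection at all, since $T$ maps the $y$-axis to the
$x$-axis.

By (C2) and (C4) the spectrum is compact, and each of its points is a limit of
other points with irrational rotation number. If it contained an interval, then
$I_\mu(\alpha)$ would be degenerate for all $\alpha$ in an interval. This is
impossible, because every interval contains two fractions with
$|pq'-p'q|=1$.~~~$\bsq$

\medskip
For Theorem \ref{thB} we first show that a continuous family must extend to
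every value of $\mu$. This forces an inequality on the sign patterns of all
solutions, for all parameters.

\begin{lemma}\label{le41}
Suppose that infinitely many periodic maps have rotation number $p/q$. Then
$q=2k$ is even, and for every $\mu\in\RR$ there is a $\nu$ such that
\begin{equation}\label{eq41}
f^k(c)=c+\frac p2\qquad\mbox{for every break point } c.
\end{equation}
\end{lemma}

\paragraph{Proof.} Let $P_k$ be the set of parameters with $F=\id$ and
$G^k(c_1)=c_2$. It is closed and semialgebraic, and it lies in the graph of
$\nu^-(\cdot,p/q)$. By Lemma \ref{le31} some $P_k$ with $0<k<q$ is infinite, so
its projection to the $\mu$-axis contains an interval.

We claim that $P_k$ is locally an algebraic set. At a point of $P_k$, consider
the solution with $x_0=0$ and $x_1=1$. Among $0<j<q$ it vanishes at just one
index $m$, and $m\ge2$. Define polynomials $u_j(\mu,\nu)$ by $u_0=0$, $u_1=1$
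and $u_{j+1}=V_ju_j-u_{j-1}$. Here $V_j$ is $\nu+\mu$ or $\nu-\mu$ according as
$x_j\ge0$ or $x_j<0$ at the given point. Nearby points of $P_k$ satisfy
$u_m=u_q=0$.

Conversely, at a nearby zero of $u_m$ and $u_q$ the other $u_j$ with $0<j<q$
keep their signs, so $u_0,\dots,u_q$ solve (\ref{eq12}). Then $f^m(c_1)$ and
$f^q(c_1)$ are break points. By continuity they are the same break points as
at the given parameter. By (C3) the map is periodic, and it lies in $P_k$. This
proves the claim. Note that $u_m$ is not the zero polynomial.

A nonisolated point of a real algebraic set of dimension one lies in the
interior of an arc contained in that set \cite[Lemma 3.3]{Mi}. The projection
is injective on $P_k$, so it maps such an arc onto a neighborhood. Hence a
maximal interval in the closed projection of $P_k$ has no finite endpoint, and
the projection is all of $\RR$.

At $\mu=0$ the map $T$ is linear, so $f$ commutes with
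$\theta\mapsto\theta+\frac12$. Thus $G^{2k}(c_1)=c_1+1$, which gives $q=2k$. So
$p$ is odd. At every point of $P_k$, (\ref{eq32}) now gives
(\ref{eq41}).~~~$\bsq$

\begin{lemma}\label{le42}
Assume the conclusion of Lemma \ref{le41}. Take any parameters, and any $L$
consecutive nonzero terms of a solution of (\ref{eq12}). Let $C$ be the number
of sign changes, and let $\Delta$ be the number of positive terms minus the
number of negative terms. Then
\begin{equation}\label{eq42}
|\Delta|\le|kC-pL|+3k^2 .
\end{equation}
\end{lemma}

\paragraph{Proof.} We have $k\ge2$. By (\ref{eq41}) and (C2), either
$f^k(c)\ge c+p/2$ for all break points, or $f^k(c)\le c+p/2$ for all of them.
Let $\theta_j$ be the $f$-orbit corresponding to the solution, and put
$e_j=\lfloor2\theta_j+\frac12\rfloor$. A nonzero term $x_j$ has sign
$(-1)^{e_j}$, and $e_{j+1}-e_j\in\{0,1\}$. Since $f^k$ is increasing, the
integers $d_j=e_{j+k}-e_j-p$ are all $\ge0$ or all $\le0$. Since $p$ is odd,
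$$|(-1)^{e_j}+(-1)^{e_{j+k}}|\le2|d_j|.$$
Sum over $0\le j<L$. The left side sums to at least $2|\Delta|-2k$. The sum of
the $d_j$ is $\sum_{0\le j<k}(e_{L+j}-e_j)-pL$, which differs from $kC-pL$ by
at most $k^2+k$.~~~$\bsq$

\paragraph{Proof of Theorem \ref{thB}.} The maps on (\ref{eq13}) are periodic
with rotation number $\frac{2n-1}{4n}$ by \cite[Example 3.3]{LR1}. This curve
has a point for every $\mu$, so (i) follows from (C4). A finite set that is
semialgebraic over $\QQ$ consists of algebraic points. It therefore remains to
show that the conclusion of Lemma \ref{le41} forces $p/q=\frac{2n-1}{4n}$ with
$n\ge2$. There are two cases.

\medskip
{\em Case 1: $p/q\le\frac13$.} Take $a=0$. As $b$ varies, $r$ takes all values
in $(0,\frac13)$, by \cite[Example 3.2]{LR1}. In a solution without zeros the
positive terms come in runs of exactly two. So $C/L\to2r$ and
$\Delta/L\to4r-1$, and (\ref{eq42}) gives $|4r-1|\le|qr-p|$. Letting $r\to p/q$
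gives $p/q=\frac14$. But then $k=2$, and (\ref{eq41}) holds only for $a=b=0$.
This case does not occur.

\medskip
{\em Case 2: $p/q>\frac13$.} There are $n\ge2$ and $\omega_0\in[0,1]$ with
\begin{equation}\label{eq43}
\frac pq=\frac{n-1+\omega_0}{2n-1+2\omega_0}.
\end{equation}
Fix an irrational $\omega\in(0,1)$ and put $\gamma=2\cos\pi\omega$. We will use
the parameters $b=-R$ and $a=-s/R$, with $R$ large. The ratios
$z_j=-x_{j-1}/x_j$ satisfy
$$z_{j+1}=\frac1{R-z_j}\ \mbox{ if }x_j<0,\qquad
z_{j+1}=\frac1{s/R-z_j}\ \mbox{ if }x_j>0.$$
The sign changes from $x_j$ to $x_{j+1}$ exactly when $z_{j+1}>0$.

Let $\Gamma_s(\zeta)=\big(s-(1-\zeta)^{-1}\big)^{-1}$. Suppose that $x_j<0$ and
$z_j=R\zeta$, with $\zeta<1$ and $0<\Gamma_s(\zeta)<\infty$. Then the next two
signs are $+,-$, and $z_{j+2}=R\,\Gamma_s(\zeta)$. For $\chi=\pi/2n$ and
$s_0=4\cos^2\chi$, induction shows that $\zeta_i=\Gamma_{s_0}^i(0)$ satisfies
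$$\zeta_i=\frac{\sin2i\chi}{2\cos\chi\,\sin(2i+1)\chi},\qquad
1-\zeta_i=\frac{\sin(2i+2)\chi}{2\cos\chi\,\sin(2i+1)\chi}
\qquad(0\le i\le n-1).$$
Thus $0<\zeta_i<1$ for $0<i<n-1$, and $\zeta_{n-1}=1$. Also
$$(\Gamma_{s_0}^{n-1})'(0)=\prod_{i=0}^{n-2}
\Big(\frac{\zeta_{i+1}}{1-\zeta_i}\Big)^2
=\Big(\frac{\sin\chi}{\sin(2n-1)\chi}\Big)^2=1 .$$
Since $\partial_s\Gamma_s^{n-1}(0)<0$ at $s_0$, we can choose $s=s_0+O(1/R)$
with $\Gamma_s^{n-1}(0)=1+\gamma/R$. Then
$R\,\Gamma_s^{n-1}(z/R)=R+\gamma+z+O(1/R)$ for bounded $z$.

Start from $x_0<0$ and $z_0=R+w$, with $w$ in a compact subset of
$\RR\setminus\{0\}$. If $w>0$, then $x_1<0$ and $z_1=-1/w$. If $w<0$, then
$x_1,x_2>0$, $x_3<0$ and $z_3=-1/w+O(1/R)$. In both cases, $n-1$ further pairs
$+,-$ lead to a negative term with $z=R+w'$, where
$$w'=\gamma-\frac1w+O(1/R).$$
The block of signs following $x_0$ contributes as follows:
$$\begin{array}{c|c|c|c|c}
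&\mbox{block}&L&C&\Delta\\ \hline
w>0&-\,(+\,-)^{n-1}&2n-1&2n-2&-1\\
w<0&+\,+\,-\,(+\,-)^{n-1}&2n+1&2n&+1
\end{array}$$

The numbers $w_j=\sin((j+1)\pi\omega)/\sin(j\pi\omega)$, $j\ge1$, are finite
and nonzero, and satisfy $w_{j+1}=\gamma-1/w_j$. They are negative with
frequency $\omega$. Given $J$, take $w=w_1$ and $R$ so large that the first $J$
blocks follow the signs of $w_1,\dots,w_J$. Apply (\ref{eq42}), whose constant
does not depend on $R$. Dividing by $J$ and letting $J\to\infty$ gives
$$|2\omega-1|\le|q(n-1+\omega)-p(2n-1+2\omega)|.$$
Now let $\omega\to\omega_0$. The right side tends to $0$ by (\ref{eq43}). So
$\omega_0=\frac12$ and $p/q=\frac{2n-1}{4n}$.~~~$\bsq$

\section{The End of a Rotation Interval}

A map between intervals is \emph{projective} if it is locally a M\"obius map.
On the line of angles $\theta$ this refers to the charts
$\tan2\pi(\theta-\theta_0)$. There the increasing projective maps are those
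induced by $SL(2,\RR)$. We will use the identity
\begin{equation}\label{eq51}
g'(x)g'(y)=\Big(\frac{g(y)-g(x)}{y-x}\Big)^2,
\end{equation}
which holds for every M\"obius map $g$.

We first define the model maps. Let $\tau\in\RR\setminus\ZZ$, $t=\{\tau\}$ and
$h\in\RR$. The map $M_{\tau,h}:\RR\to\RR$ commutes with $x\mapsto x+1$, fixes
$0$ and $t$, is M\"obius on $[0,t]$ and on $[t,1]$, and has derivative $e^{4h}$
at $0$ and $e^{-4h}$ at $t$. On $[0,t]$ it is
$$M_{\tau,h}(x)=\frac{e^{4h}x}{1+(e^{4h}-1)x/t}.$$
On $[t-1,0]$ it is given by the same formula with $t-1$ in place of $t$. At
$0$, the jump of $M''/M'$ from left to right is $-2\kappa$, where
\begin{equation}\label{eq52}
\kappa=\kappa(t,h)=\frac{e^{4h}-1}{t(1-t)} .
\end{equation}
For $\tau\in\ZZ$ we allow only $h=0$, and put $M_{\tau,0}=\id$.

\begin{lemma}\label{le51}
Let $M$ be a $C^1$ diffeomorphism of $\RR$ that fixes $0$, commutes with
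$x\mapsto x+1$, and is projective off $\{0,\tau\}+\ZZ$. Then $M=M_{\tau,h}$ for
a unique $h$.
\end{lemma}

\paragraph{Proof.} If $\tau\notin\ZZ$, apply (\ref{eq51}) on $[0,t]$ and
$[t,1]$. This gives $M(t)/t=(1-M(t))/(1-t)$. Hence $M(t)=t$ and
$M'(0)M'(t)=1$. If $\tau\in\ZZ$, then (\ref{eq51}) on $[0,1]$ gives $M'(0)=1$,
so $M=\id$.~~~$\bsq$

\medskip
For irrational $\rho$, take the map $M_{\tau,h}+\phi$ that has rotation number
$\rho$. Let $\beta_{\tau,h}(\rho)$ be the signed invariant mass between $0$ and
$\tau$. Conjugating by $x\mapsto-x$ and by $x\mapsto x-\tau$ gives the last two
of the identities
\begin{equation}\label{eq53}
\beta_{\tau+1,h}=\beta_{\tau,h}+1,\qquad
\beta_{-\tau,h}(\rho)=-\beta_{\tau,h}(-\rho),\qquad
\beta_{-\tau,-h}=-\beta_{\tau,h}.
\end{equation}
Clearly $\beta_{\tau,0}\equiv\tau$. If $h>0$, then on each period
$M_{\tau,h}-\id$ attains its minimum $-(1-t)\tanh h$ at a single point, which
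lies in $(t,1)$ modulo $1$. It attains its maximum at a single point, which
lies in $(0,t)$ modulo $1$. So (C5) gives
\begin{equation}\label{eq54}
\lim_{\rho\downarrow0}\beta_{\tau,h}(\rho)=\lfloor\tau\rfloor,\qquad
\lim_{\rho\uparrow0}\beta_{\tau,h}(\rho)=\lfloor\tau\rfloor+1
\qquad(h>0).
\end{equation}
For $h<0$ the two limits are exchanged.

The next construction applies both to the circle maps of \S3 and to the models.
Let $f$ be a $C^1$ lift of a circle diffeomorphism, projective off a set
$\{c_1,c_2\}+\ZZ$ of break points. Define $F$ and $G$ by (\ref{eq31}). Call $f$
\emph{parabolic at $p/q$} if $F\ge\id$ and the fixed points $y_j$ of $F$ form
the lift of a single periodic orbit, which avoids the break points. Number them
so that $c_1\in(y_0,y_1)$, and define $k$ by $c_2\in(y_k,y_{k+1})$.

Near each $y_j$ the map $F$ is a parabolic projective map. Hence there are
unique $C^1$ diffeomorphisms $\pout,\pin:(y_0,y_1)\to\RR$ such that
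$$\pout\circ F=\pout+1,\qquad \pin\circ F=\pin+1,\qquad
\pout(c_1)=\pin(c_1)=0,$$
with $\pout$ projective near $y_0$ and $\pin$ projective near $y_1$. Put
$\tau=\pout(G^{-k}c_2)$. The lifted $f$-orbits of the break points meet
$(y_0,y_1)$ in the $F$-orbits of $c_1$ and $G^{-k}c_2$. Off these orbits both
coordinates are projective. So Lemma \ref{le51} gives
\begin{equation}\label{eq55}
\pin\circ\pout^{-1}=M_{\tau,h}
\end{equation}
for some $h$. We call $(\tau,h)$ the \emph{transition data} of $f$. There is a
connection if and only if $\tau\in\ZZ$.

An \emph{unfolding} of $f$ is a family of such maps $f_\alpha$, indexed by the
irrational $\alpha$ slightly larger than $p/q$. We require that $f_\alpha$ have
rotation number $\alpha$ and the same break points as $f$, and that its
projective branches converge to those of $f$ as $\alpha\downarrow p/q$. Let
$\beta(\alpha)$ be the signed invariant mass between $c_1$ and $c_2$ for
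$f_\alpha$.

\begin{lemma}\label{le52}
For any unfolding, $\beta(\alpha)\to k/q$ as $\alpha\downarrow p/q$. For
irrational $\rho$ and large integers $N$, define $\alpha_N$ by
$(q'\alpha_N-p')/(q\alpha_N-p)=N-\rho$. Then $\alpha_N\downarrow p/q$, and
\begin{equation}\label{eq56}
\lim_{N\to\infty}\frac{\beta(\alpha_N)-k(q'\alpha_N-p')}{q\alpha_N-p}
=\beta_{\tau,h}(\rho).
\end{equation}
In particular the function $\beta$ determines $k$ and the function
$\beta_{\tau,h}$.
\end{lemma}

\paragraph{Proof.} The first assertion follows from (C5). The number $\alpha_N$
is irrational, and $q\alpha_N-p=1/(q(N-\rho)-q')$ decreases to $0$. Write
$F_N,G_N$ for the maps (\ref{eq31}) belonging to $f_{\alpha_N}$.

On a small fixed interval $U$ around $y_0$, the map $F$ is the time-one map of
a projective vector field $X\ge0$ that vanishes only at $y_0$. The exponential
map of $SL(2,\RR)$ is a local diffeomorphism at nilpotent elements. So for
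large $N$, the restriction of $F_N$ to $U$ is the time-one map of a projective
vector field $X_N$, and $X_N\to X$. Since $F_N>\id$, we have $X_N>0$ on $U$. A
primitive of $1/X_N$ on $U$ extends to a homeomorphism $\psi_N$ of $\RR$ with
$\psi_N\circ F_N=\psi_N+1$. Normalize it by $\psi_N(c_1)=0$.

To the right of $y_0$, the map $\pout$ is a primitive of $1/X$. To the left of
$y_0$, the same is true of $\pin\circ G$, which is projective there and
conjugates $F$ to $x\mapsto x+1$. A fixed number of iterates of $F^{-1}$ brings
any compact subset of $(y_0,y_1)$ into $U$. Iterates of $F$ do the same for
$(y_{-1},y_0)$. Therefore, locally uniformly on $(y_0,y_1)$,
$$\psi_N\to\pout,\qquad
\psi_N\circ G_N^{-1}-\psi_N(G_N^{-1}c_1)\to\pin .$$
The map $g_N=\psi_N\circ G_N^{-1}\circ\psi_N^{-1}+N$ commutes with
$x\mapsto x+1$. By (\ref{eq55}), $g_N-g_N(0)\to M_{\tau,h}$ uniformly.

Let $\sigma_N$ be the invariant measure of $f_{\alpha_N}$. For every $x$, the
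signed mass from $x$ to $F_N(x)$ is $q\alpha_N-p$, and the signed mass from $x$
to $G_N(x)$ is $q'\alpha_N-p'$. Hence $(\psi_N)_*\sigma_N/(q\alpha_N-p)$ is an
invariant measure for $g_N$, and the rotation number of $g_N$ is
$N-(N-\rho)=\rho$. It follows that $g_N(0)$ is bounded, and that $g_N$
converges to the unique map $M_{\tau,h}+\phi$ of rotation number $\rho$.

The quotient in (\ref{eq56}) is the invariant mass for $g_N$ between $0$ and
$\psi_N(G_N^{-k}c_2)$. The latter point tends to $\tau$, so (C5) completes the
proof.~~~$\bsq$

\medskip
If $h>0$ and $0<t<1$, the map $M_{t,h}+\phi_0$ with $\phi_0=(1-t)\tanh h$ is
parabolic at $0/1$. Its break points are $0$ and $t$, and $k=0$. Increasing
$\phi$ gives an unfolding, whose function $\beta$ is $\beta_{t,h}$. We compute
its transition data. Define $H,K>0$ and $\ell$ by
\begin{equation}\label{eq57}
\sinh H=\frac{\sinh h}{\sqrt t},\qquad
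\cosh K=\frac{\cosh h}{\sqrt{1-t}},\qquad \ell=\frac KH .
\end{equation}
For $\kappa\ge0$ let $\Lambda(x,\kappa)$ be the primitive of
$(1+\kappa\{x\}(1-\{x\}))^{-1}$ that vanishes at $0$, rescaled so that
$\Lambda(x+1,\kappa)=\Lambda(x,\kappa)+1$.

\begin{lemma}\label{le53}
Let $(\tau',h')$ be the transition data of $f=M_{t,h}+\phi_0$, and put
$\kappa'=4\sinh^2H$. Then
$$\Lambda(\tau',\kappa')=\ell,\qquad 0<\kappa'<\tfrac12\kappa(t,h).$$
If $\tau'\notin\ZZ$, then $\kappa(\{\tau'\},h')=\kappa'$, and so $h'>0$.
\end{lemma}

\paragraph{Proof.} Let $P$ and $Q$ be the M\"obius branches of $f$ on $[t-1,0]$
and $[0,t]$. By (\ref{eq52}), $P^{-1}Q(x)=x/(1+\kappa x)$ with
$\kappa=\kappa(t,h)$. On $(y_0,\phi_0]$ the coordinate $\pout$ is a single
M\"obius map $\psi$. It satisfies $\psi P=\psi+1$, $\psi(0)=0$ and
$\psi(\phi_0)=1$. Differentiating gives $\psi'(\phi_0)e^{4h}=\psi'(0)$. With
(\ref{eq51}) this gives $\psi'(0)=e^{2h}/\phi_0$. Hence
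\begin{equation}\label{eq58}
\psi Q\psi^{-1}(x)=1+\frac x{1+\kappa'x},
\quad\mbox{because}\quad
\kappa\phi_0e^{-2h}=\frac{4\sinh^2h}t=\kappa'.
\end{equation}
Also $\kappa'/\kappa\le he^{-2h}<\frac12$. The map in (\ref{eq58}) has trace
$2+\kappa'=2\cosh2H$, and its fixed points are the roots of
$1+\kappa'x(1-x)$.

The numerator of $Q(x)-x$ is a quadratic with negative leading coefficient. It
is positive on $[0,t]$ and negative at the pole of $Q$. So $Q$ has a fixed
point on each side of $[0,t]$ and no pole between them. On the interval between
them, a substitution $x=x_0+R\tanh\xi$ turns $Q$ into $\xi\mapsto\xi+2H$, and
$$Q'(x)=\frac{\cosh^2\xi}{\cosh^2(\xi+2H)}.$$
This is strictly decreasing in $\xi$, and it is inverted by
$\xi\mapsto-2H-\xi$. Since $Q'(0)Q'(t)=1$, the points $0$ and $t$ have
coordinates $-H-K_1$ and $-H+K_1$ for some $K_1>0$. The equation
$Q'(0)=e^{4h}$ becomes $\tanh K_1\tanh H=\tanh h$. By (\ref{eq57}) this says
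$K_1=K$.

The function $\Theta=(\xi+H+K)/2H$ satisfies $\Theta(0)=0$, $\Theta(t)=\ell$
and $\Theta\circ Q=\Theta+1$. The form $d\Theta$ has simple poles at the fixed
points of $Q$ and no others. In the coordinate $\psi$ it is therefore a
multiple of $dx/(1+\kappa'x(1-x))$. Thus $\Theta=\Lambda(\pout,\kappa')$ on
$[0,f(0)]$. Both sides increase by $1$ when $f$ is applied to a point of
$[0,t]$, so they agree on $[0,f(t)]$. Evaluating at $t$ gives
$\Lambda(\tau',\kappa')=\ell$.

If $\tau'\notin\ZZ$, the forward orbit of $f(0)$ meets no break point, so
$\pin$ is projective near $f(0)$. Near $0$ we have
$M_{\tau',h'}=\pin\circ f\circ\psi^{-1}-1$, which is a M\"obius map composed
with $\psi f\psi^{-1}$. By (\ref{eq58}) the jump of $M''/M'$ at $0$ is
$-2\kappa'$.~~~$\bsq$

\section{Rigidity}

We first prove rigidity for the models.

\begin{theorem}\label{th61}
If $\beta_{\tau,h}(\rho)=\beta_{\tilde\tau,\tilde h}(\rho)$ for all irrational
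$\rho$, then $(\tau,h)=(\tilde\tau,\tilde h)$.
\end{theorem}

\paragraph{Proof.} By (\ref{eq54}), the function $\beta_{\tau,h}$ determines
the sign of $h$. It determines $\tau$ if $h=0$, and $\lfloor\tau\rfloor$ if
$h\neq0$. By (\ref{eq53}) it is enough to consider pairs $(t,h)$,
$(\tilde t,\tilde h)$ in $(0,1)\times(0,\infty)$ with
$\beta_{t,h}=\beta_{\tilde t,\tilde h}$. Call such a pair \emph{matched}, and
call the larger of its two values of $\kappa$ its \emph{size}.

By (\ref{eq53}), replacing $t,\tilde t$ by $1-t,1-\tilde t$ gives another
matched pair of the same size. We may therefore always arrange that
\begin{equation}\label{eq61}
(t-\tilde t)(h-\tilde h)\le0 .
\end{equation}
By Lemma \ref{le52}, the transition data of a matched pair satisfy
$\beta_{\tau',h'}=\beta_{\tilde\tau',\tilde h'}$. By Lemma \ref{le53} and the
first paragraph, one of the following holds.

\medskip
(a) $\tau'=\tilde\tau'\in\ZZ$. Then $\ell=\tilde\ell$ is a positive integer.

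(b) $\tau'$ and $\tilde\tau'$ are nonintegers with the same integer part. Then
$(\{\tau'\},h')$ and $(\{\tilde\tau'\},\tilde h')$ form a matched pair of at
most half the size, and
\begin{equation}\label{eq62}
\ell-\tilde\ell=\Lambda(\{\tau'\},\kappa')
-\Lambda(\{\tilde\tau'\},\tilde\kappa').
\end{equation}

In both cases $|\ell-\tilde\ell|\le1$.

\medskip
{\em Step 1: small pairs.} Use the coordinates $u=\log(t/(1-t))$ and
$v=\log h$, and the distance $d=|u-\tilde u|+|v-\tilde v|$. The region
$$U_\epsilon=\{h\le\epsilon\,t(1-t)\}$$
is convex in $(u,v)$, since $\log(t(1-t))$ is a concave function of $u$. It
contains all points with $\kappa\le4\epsilon$. On $U_1$, the functions $t$ and
$\kappa$ are bounded and have bounded gradients. Hence
$\Lambda(t,\kappa(t,h))$ is Lipschitz on $U_1$, with some constant $C_0$.

Differentiating (\ref{eq57}) gives
$$\frac{\partial\ell}{\partial u}=\frac t{2H\tanh K}
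+\frac{(1-t)\ell}2\cdot\frac{\tanh H}H,\qquad
\frac{\partial\ell}{\partial v}=\ell\Big(\frac{h\tanh h}{K\tanh K}
-\frac h{\tanh h}\cdot\frac{\tanh H}H\Big).$$
Let $\epsilon\le\frac14$. On $U_\epsilon$ we have
$H\le\sinh H\le2\epsilon\sqrt t$ and $K\ge\tanh K\ge\sqrt t$. It follows that
$$\ell\ge\frac1{2\epsilon},\qquad \frac{\tanh H}H\ge\frac34,\qquad
\frac{h\tanh h}{K\tanh K}\le\frac{h^2}t\le\frac1{16}.$$
Therefore $\partial\ell/\partial u\ge1/(8\epsilon)$ and
$\partial\ell/\partial v\le-1/(8\epsilon)$ on $U_\epsilon$. Integrating along a
segment and using (\ref{eq61}), we find that a matched pair of size at most
$4\epsilon$ satisfies
$$d\le8\epsilon\,|\ell-\tilde\ell| .$$
The replacement of $t$ by $1-t$ does not change $d$.

Let $D$ be the supremum of $d$ over all these pairs. Since
$|\ell-\tilde\ell|\le1$, it is finite. By (a) and (\ref{eq62}),
$|\ell-\tilde\ell|\le C_0D$. Thus $D\le8\epsilon C_0D$. If $\epsilon$ is small
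enough that $8\epsilon C_0<1$, then $D=0$.

\medskip
{\em Step 2: doubling the size.} Suppose that every matched pair of size at
most $s$ consists of equal points. Take a matched pair of size at most $2s$
that satisfies (\ref{eq61}).

In case (b) we get $\tau'=\tilde\tau'$ and $\kappa'=\tilde\kappa'$. So the two
points have the same $H$ and $\ell$, and hence the same $K$. By (\ref{eq57}),
$$1+t\sinh^2H=(1-t)\cosh^2K,$$
which determines $t$, and then $h$.

In case (a), let $n\ge1$ be the common value of $\ell$. The function $K-nH$
vanishes at both points. It is strictly increasing in $t$. It is strictly
decreasing in $h$, because $K>h$ and $H>h$ give
$$\frac{\partial K}{\partial h}=\frac{\tanh h}{\tanh K}<1<
\frac{\tanh H}{\tanh h}=\frac{\partial H}{\partial h}.$$
By (\ref{eq61}) the two points coincide. Induction on the size completes the
proof.~~~$\bsq$

\medskip
We return to the maps $T$. If $I_\mu(p/q)$ is nondegenerate, then by Lemma
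\ref{le32} the map $f$ at $\nu^-$ is parabolic at $p/q$. Decreasing $\nu$ gives
an unfolding. At $\nu^+$ the same is true of the reflected map
$\theta\mapsto-f(-\theta)$, with rotation number $-p/q$ and break points
$-c_1,-c_2$, when $\nu$ is increased.

\begin{theorem}\label{th62}
Suppose that $I_\mu(p/q)$ and $I_{\tilde\mu}(p/q)$ are nondegenerate, and that
at one endpoint of $I_\mu(p/q)$ there is no connection. If
$\beta(\mu,\alpha)=\beta(\tilde\mu,\alpha)$ for all irrational $\alpha$ near
$p/q$, then $\mu=\tilde\mu$.
\end{theorem}

\paragraph{Proof.} We treat the endpoint $\nu^-$. For $\nu^+$ the same proof
applies to the reflected maps. Let $f$ and $\tilde f$ be the two maps at this
endpoint. By Lemma \ref{le52} and Theorem \ref{th61}, they have the same $k$
and the same transition data. By (\ref{eq55}) we can define
$$\Phi=\tilde\psi_{\rm out}^{-1}\circ\pout=\tilde\psi_{\rm in}^{-1}\circ\pin
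\qquad\mbox{on }(y_0,y_1).$$
Extend $\Phi$ to a homeomorphism of $\RR$ by $\Phi G=\tilde G\Phi$. It also
satisfies $\Phi F=\tilde F\Phi$. So it conjugates $f$ to $\tilde f$ and
commutes with $\theta\mapsto\theta+1$. It fixes $c_1$, and it fixes $c_2$
because $k=\tilde k$ and $\tau=\tilde\tau$. The two formulas for $\Phi$ show
that it is projective on each one-sided neighborhood of each $y_j$, provided
the neighborhood is small.

Let $\theta$ be a nonperiodic point. Since there is no connection, its orbit
meets the break points at most once. So either $f^n(\theta)$ avoids them for
all $n\ge0$, or it avoids them for all $n<0$. In both directions the orbit
approaches the periodic orbit. The identity $\Phi=\tilde f^{-n}\Phi f^n$, with
$|n|$ large and of the appropriate sign, shows that $\Phi$ is projective near
$\theta$. Hence on each $(y_j,y_{j+1})$ the map $\Phi$ agrees with a globally
defined projective homeomorphism $L_j$ of $\RR$.

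Let $P_j$ be the global projective map that agrees with $F$ near $y_j$. It is
parabolic and $P_j\ge\id$. Both $L_{j-1}$ and $L_j$ conjugate $P_j$ to
$\tilde P_j$ and send $y_j$ to $\tilde y_j$. So $L_{j-1}^{-1}L_j$ fixes $y_j$
and commutes with $P_j$. It therefore equals a real power $P_j^{s_j}$ in the
one-parameter group through $P_j$. The map $G$ is projective near $y_j$, and
its branch there conjugates $P_j$ to $P_{j+1}$. Since $\Phi G=\tilde G\Phi$,
this branch also conjugates $L_{j-1}^{-1}L_j$ to $L_j^{-1}L_{j+1}$. Hence all
the $s_j$ have a common value $s$.

Since $\Phi$ and $L_0$ commute with $\theta\mapsto\theta+1$, we have $L_q=L_0$.
That is,
$$P_1^sP_2^s\cdots P_q^s=\id .$$
If $s\ne0$, all the factors move points of $\RR$ weakly in the same direction,
and none is the identity. This is impossible, so $s=0$.

Thus $\Phi$ is induced by a single matrix $L\in SL(2,\RR)$, which preserves the
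right and left half-planes. The matrices $LA_aL^{-1}$ and $A_{\tilde a}$ act in
the same way on an open set of rays, so they are equal. Taking traces gives
$a=\tilde a$. In the same way $b=\tilde b$.~~~$\bsq$

\medskip
It remains to find an endpoint without a connection.

\begin{lemma}\label{le61}
If $\mu_0$ is transcendental and $I_{\mu_0}(p/q)$ is nondegenerate, then at one
of its endpoints there is no connection.
\end{lemma}

\paragraph{Proof.} Let $J$ be the largest open interval containing $\mu_0$ on
which $I_\mu(p/q)$ is nondegenerate. For $\mu=0$ all rotation intervals are
degenerate. So $J$ has a finite endpoint $\mu_*$, and $I_{\mu_*}(p/q)$ is a
single periodic map.

The functions $\nu^\pm$ are real analytic on $J$. Indeed, the signs
$\varepsilon_j$ of the periodic solution at $\nu^\pm$ are locally constant in
$\mu$. The number $\nu^\pm$ is an eigenvalue of the symmetric operator
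$$(x_j)\mapsto(x_{j+1}+x_{j-1}-\mu\varepsilon_jx_j)$$
on $q$-periodic sequences. It is a simple eigenvalue, because otherwise nearby
eigenvectors with the same signs would give infinitely many periodic orbits of
$S$.

Suppose that $f^{m^\pm}(c_1)=c_2+i^\pm$ at $\nu^\pm(\mu_0)$, for both signs.
Let $Z^\pm$ be the set of $\mu\in J$ for which this connection holds at
$\nu^\pm(\mu)$. It is closed in $J$ and semialgebraic over $\QQ$. Since $\mu_0$
is transcendental, $Z^\pm$ contains a neighborhood of $\mu_0$.

At a point of $Z^\pm$, the orbit segment joining the two break points contains
no other break point, since no break point is periodic. So nearby the
connection is a polynomial equation in $(\mu,\nu)$, and $Z^\pm$ is locally the
zero set of an analytic function. Its interior is therefore closed in $J$, and
$Z^\pm=J$.

By continuity both connections hold for the periodic map at $\mu_*$. By
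(\ref{eq32}) this gives $m^+p-i^+q=m^-p-i^-q$. On the other hand, at $\mu_0$
the map $f^{m^\pm}-i^\pm$ sends the interval $(y_0,y_1)$ containing $c_1$ to
the interval $(y_{k^\pm},y_{k^\pm+1})$ containing $c_2$. So
$m^\pm p-i^\pm q=k^\pm$. Hence $k^+=k^-$, contrary to
Lemma \ref{le32}.~~~$\bsq$

\paragraph{Proof of Theorem \ref{thC}.} Suppose first that $\tilde\mu\ne0$. The
given interval contains two fractions with $|pq'-p'q|=1$, and hence also their
mediant. Any two of these three satisfy the hypothesis of Theorem \ref{thA}. So
at most one has a degenerate rotation interval for $\mu$, and at most one for
$\tilde\mu$. Some one of them is nondegenerate for both. Lemma \ref{le61} and
Theorem \ref{th62} give $\mu=\tilde\mu$.

The case $\tilde\mu=0$ cannot occur. We have $\beta(0,\cdot)\equiv\frac12$,
whereas $\beta(\mu,\cdot)$ has the distinct one-sided limits $k^\pm/q$ at each
nondegenerate $p/q$, and these fractions are dense.~~~$\bsq$

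\section{Density of Periodic Maps}

\paragraph{Proof of Theorem \ref{thD}.} By (C2) and (C4), $W$ contains a point
with irrational rotation number $\alpha_0$. Moving along the continuous curve
$\nu=\nu^-(\mu,\alpha_0)$, we may assume that its first coordinate $\mu_0$ is
transcendental. By continuity and monotonicity of $r$, there are $\mu_1>\mu_0$
with $0\notin[\mu_0,\mu_1]$, and an open interval $I_0$ containing $\alpha_0$,
such that
$$\{(\mu,\nu):\ \mu_0\le\mu\le\mu_1,\ r(\mu,\nu)\in I_0\}\subset W .$$
By Theorem \ref{thC} there is an irrational $\alpha\in I_0$ with
$$4c:=|\beta(\mu_1,\alpha)-\beta(\mu_0,\alpha)|>0 .$$

(i) By (C5), $\beta(\mu,\alpha)$ is continuous in $\mu$. The group
$\ZZ\alpha+\ZZ$ is dense in $\RR$, so $\beta(\mu,\alpha)=m\alpha-i$ for some
$\mu\in[\mu_0,\mu_1]$ and some integers $m,i$. At this parameter, the signed
invariant masses from $c_1$ to $c_2$ and from $c_1$ to $f^m(c_1)-i$ are equal.
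By (C1) the measure has full support, so there is a connection, and the
parameter lies in $\Omega_Q$.

(ii) For $p/q\in I_0$ and $\mu\in[\mu_0,\mu_1]$, let $k(\mu)$ be the count of a
periodic orbit at $\nu^-(\mu,p/q)$ that avoids the break points. This is well
defined by Lemmas \ref{le31} and \ref{le32}. As $p/q\to\alpha$ we have
$\nu^-(\mu_j,p/q)\to\nu^-(\mu_j,\alpha)$ for $j=0,1$. So (C5) gives
$k(\mu_j)/q\to\beta(\mu_j,\alpha)$. Hence there is an open interval
$I\subset I_0$ around $\alpha$, containing no fraction $\frac{2n-1}{4n}$, such
that
\begin{equation}\label{eq71}
|k(\mu_1)-k(\mu_0)|\ge2cq\qquad\mbox{for all } p/q\in I .
\end{equation}

Fix $p/q\in I$. By Theorem \ref{thB}, $I_\mu(p/q)$ is degenerate for only
finitely many $\mu$. Away from these values, $k(\mu)$ is locally constant by
Lemma \ref{le32}. Let $\mu_*\in[\mu_0,\mu_1]$ be one of them. As $\mu\to\mu_*$,
any limit of the periodic orbits is an orbit of the periodic map at $\mu_*$. By
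Lemma \ref{le31} there are two possibilities for such an orbit. Either it
avoids the break points and has count $k(\mu_*)$, or it contains $c_1$ and
$c_2$ and has $k(\mu_*)-1$ points strictly between them. In both cases
$|k(\mu)-k(\mu_*)|\le1$ for $\mu$ near $\mu_*$.

So $k$ changes by at most $2$ at each degenerate value. By (\ref{eq71}) there
are at least $cq$ such values in $[\mu_0,\mu_1]$. Each gives a periodic map in
$W$ with rotation number $p/q$.

Finally, $\Omega_P$ and $\Omega_Q$ lie in the closed set $\Omega_{SB}$, and we
have shown that each is dense in it.~~~$\bsq$

\end{document}
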